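\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\re}{{\rm e}}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{{\bf D}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cP}{{\cal P}}
\begin{document}

\begin{center}
{\Large\bf The Dirichlet to Neumann map for the linear Schr\"odinger equation with a rough moving boundary}

\vspace{3mm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We construct the Dirichlet to Neumann map for the linear Schr\"odinger equation in the domain $x>l(t)$, for curves $l$ that may be nowhere differentiable. It is enough that $l$ be H\"older continuous of exponent $1/2$, with a small constant on short time intervals. For such curves we prove existence and uniqueness for square integrable initial data, and we obtain the Neumann value as the unique solution of an explicit Volterra equation. The hypothesis is sharp in two respects. For $l(t)=-c\sqrt t$ with $c$ large, zero data admit a nonzero solution of polynomial growth. For every exponent below $1/2$ there is a curve for which smooth data admit no solution continuous in $L^2$.
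\end{abstract}

\section{Introduction}

We study how rough a moving boundary may be if the linear Schr\"odinger equation is to have a Dirichlet to Neumann map. Let $l$ be a real continuous function on $[0,T]$ with $l(0)=0$, and let
$$
\D:\quad 0<t<T,\quad l(t)<x<\infty .
$$
The problem is
\begin{equation}\label{ibvp}
\cL q:=iq_t+q_{xx}=0\ \mbox{ in }\D,\qquad q(x,0)=q_0(x),\qquad q(l(t),t)=f_0(t),
\end{equation}
and the map in question expresses $f_1(t)=q_x(l(t),t)$ through $q_0$ and $f_0$.

Fokas and Pelloni \cite{FP07} derived a Volterra equation for $f_1$ when $l\in C^2$ and $l''>0$, and later treated differentiable curves without convexity \cite{FP12}. With Xia they considered an interval whose two endpoints are twice differentiable and satisfy sign conditions \cite{FPX}. All these results rely on the velocity $l'$, as does the construction of the unitary flow in bounded moving domains by Duca and Joly \cite{DJ}.

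Here no velocity is required. We measure the curve by
\begin{equation}\label{Lam}
\Lambda(h)=\sup_{0<|t-s|\le h}\frac{|l(t)-l(s)|}{|t-s|^{1/2}},\qquad \Lambda_0=\lim_{h\to0}\Lambda(h),
\end{equation}
and we assume only that $\Lambda_0$ is small. For example, $\Lambda_0=0$ if $l\in C^\alpha$ with $\alpha>1/2$, or if $l'\in L^2$. Put
$$
E(x,t)=\frac{\re^{-i\pi/4}}{\sqrt{4\pi t}}\,\re^{ix^2/4t},\qquad \Theta(x,t)=\frac12+\int_0^xE(y,t)\,dy,\qquad t>0 .
$$
Our main result, Proposition \ref{main}, states that for $q_0\in L^2$ and $f_0\in H^{1/4}$ the problem (\ref{ibvp}) has a unique solution, for every finite $T$. If $f_0'\in L^1$, its Neumann value is the unique solution in $H^{-1/4}(0,T)$ of the Volterra equation
\begin{equation}\label{first}
i\int_0^tE(l(t)-l(s),t-s)f_1(s)\,ds=W(l(t),t),
\end{equation}
where
\begin{equation}\label{Wdef}
W(x,t)=\int_0^\infty E(x-z,t)q_0(z)\,dz-f_0(0)\Theta(x,t)-\int_0^t\Theta(x-l(s),t-s)f_0'(s)\,ds .
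\end{equation}
This equation is solved by a convergent series. Under a Dini condition, satisfied by every $l\in C^\alpha$ with $\alpha>1/2$, and for compatible data with integrable derivatives, $f_1$ is an integrable function and also satisfies
\begin{multline}\label{second}
f_1(t)=\int_0^t\frac{l(t)-l(s)}{t-s}E(l(t)-l(s),t-s)f_1(s)\,ds\\
+2\int_0^\infty E(l(t)-z,t)q_0'(z)\,dz-2\int_0^tE(l(t)-l(s),t-s)f_0'(s)\,ds ;
\end{multline}
see Proposition \ref{dini}. The kernel of (\ref{second}) is the one found for differentiable curves in \cite{FP12,FPX}.

Section \ref{sharp} shows that neither the smallness of $\Lambda_0$ nor the exponent $1/2$ can be relaxed. Both counterexamples are monotonic convex curves which satisfy the hypotheses of \cite{FP07} at every time but one.

\smallskip
The construction has three steps.

{\bf 1.} {\em Write the global relation in a form that does not contain $l'$.} For a smooth curve and a classical solution, the function $u=(q-f_0)1_\D$ satisfies
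\begin{equation}\label{jump}
\cL u=f_1(t)\,\delta(x-l(t))-if_0'(t)1_\D .
\end{equation}
The Fourier transform of (\ref{jump}) is equivalent to the global relation of \cite{FP07}. Solving (\ref{jump}) by Duhamel's formula and setting $x=l(t)$ gives (\ref{first}).

{\bf 2.} {\em Invert the integral that contains the unknown boundary value.} In Section \ref{inv} we compare it with the Abel integral of the fixed half line. The difference is quadratic in the increments of $l$, and it is small on short intervals in suitable Sobolev norms.

{\bf 3.} {\em Prove that the resulting function solves the problem, and that no other function does.} This is done in Section \ref{DtN}. Uniqueness follows from Step 2 applied to the time-reversed curve.

\section{The inversion of the boundary integral and the behaviour of potentials near the curve}\label{inv}

For $|\sigma|<1/2$, let $\dot H^\sigma(\R)$ be the space with norm $\||\tau|^\sigma\hat g(\tau)\|_{L^2}$. We use the following standard facts. Multiplication by the indicator $1_J$ of an interval is bounded on $\dot H^\sigma(\R)$, uniformly in $J$ (see \cite{Str}; the homogeneous form follows by scaling). The elements supported in $[0,T]$ form the usual Sobolev space $H^\sigma=H^\sigma(0,T)$. These spaces form an interpolation scale, $C_c^\infty(0,T)$ is dense in each, and $H^{-\sigma}$ is the dual of $H^\sigma$. For $0<\sigma<1/2$,
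\begin{equation}\label{gag}
\|g\|_{\dot H^\sigma}^2=c_\sigma\iint\frac{|g(t)-g(s)|^2}{|t-s|^{1+2\sigma}}\,ds\,dt .
\end{equation}
In particular $C^{1/2}[0,T]$ and $W^{1,1}(0,T)$ are contained in $H^\sigma$ for all $\sigma<1/2$.

If $\Lambda_0<\infty$ then $M=\Lambda(T)$ is finite. We extend $l$ to $\R$ by constants. Constants $C$ may depend on $\sigma$, $T$ and $M$, whereas $C_\sigma$ depends on $\sigma$ alone. The normalisation $l(0)=0$ is not used in this section. Define
$$
Sg(t)=\int_0^tE(l(t)-l(s),t-s)g(s)\,ds,\qquad Ag(t)=\int_0^tE(0,t-s)g(s)\,ds .
$$
The Abel operator $A$ has the inverse $A^{-1}=4i\,\partial_tA$.

\begin{prop}\label{invert}
Let $0<\sigma<1/2$ and $\Lambda_0<\infty$. Then $S$ extends to a bounded operator from $H^{\sigma-1/2}$ to $H^\sigma$. There is $\kappa_\sigma>0$, depending only on $\sigma$, such that if $\Lambda_0<\kappa_\sigma$ then $S$ is invertible and
\begin{equation}\label{series}
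S^{-1}=\sum_{n=0}^\infty(-V)^nA^{-1},\qquad V=A^{-1}(S-A),
\end{equation}
with convergence in norm. The norm of $S^{-1}$ is bounded in terms of $\sigma$, $T$, $M$ and any $h$ with $\Lambda(h)<\kappa_\sigma$.
\end{prop}

{\bf Proof:} {\bf (a)} Suppose first that $|l(t)-l(s)|\le\lambda|t-s|^{1/2}$ on $\R$, with $\lambda>0$. Let $R$ be the operator on $\R$ with kernel $E(l(t)-l(s),t-s)-E(0,t-s)$ for $t>s$, and zero otherwise. We shall prove that
\begin{equation}\label{Rest}
\|R\|_{\dot H^{\sigma-1/2}\to\dot H^\sigma}\le C_\sigma(\lambda^2+\lambda^4).
\end{equation}
In (a) and (b), $C$ is an absolute constant and $a,b,d$ run over $2^{\mathbb Z}$.

Take a smooth $\chi$ supported in $[1/2,2]$ with $\sum_d\chi(t/d)=1$ for $t>0$. Let $R_d$ be obtained by multiplying the kernel of $R$ by $\chi((t-s)/d)$. If $\eta\in C_c^\infty(\R)$ equals $1$ on $[-2,2]$, the kernel of $R_1$ is $\Phi(\gamma(t)-\gamma(s))$, where
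$$
\gamma(t)=(l(t)/\lambda,\,t),\qquad \Phi(X,t)=\eta(X)\chi(t)\,E(0,t)\big(\re^{i\lambda^2X^2/4t}-1\big).
$$
We have $\|\Phi\|_{C^2}\le C(\lambda^2+\lambda^4)$, and $|\gamma(t+h)-\gamma(t)|\le2|h|^{1/2}$ for $|h|\le1$.

Write $\Delta_hg=g(\cdot+h)-g$ and $e(h)=\min(1,|h|^{1/2})$. The $L^2$ operator norms of
$$
R_1,\qquad \Delta_hR_1,\qquad R_1\Delta_{h'},\qquad \Delta_hR_1\Delta_{h'}
$$
are at most $C(\lambda^2+\lambda^4)$ times $1$, $e(h)$, $e(h')$ and $e(h)e(h')$, respectively. Indeed, for $|h|,|h'|\le1$ the four kernels are supported in $|t-s|\le4$, and they obey these bounds by the mean value theorem, so Schur's test applies. For a larger increment we use $\|\Delta_h\|\le2$.

{\bf (b)} Let $P_a$ be Littlewood--Paley operators localising to $|\tau|\sim a$, with $\sum_aP_a=I$. Each is convolution with $a\psi(a\,\cdot)$, where $\psi$ is an even Schwartz function of integral zero. Hence $P_a=\int a\psi(ah)\Delta_h\,dh$, and (a) gives
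$$
\|P_aR_1P_b\|\le C(\lambda^2+\lambda^4)\,e(1/a)\,e(1/b).
$$
The rescaled curve $d^{-1/2}l(d\,t)$ has the same H\"older constant $\lambda$. Therefore
$$
\|P_aR_dP_b\|\le C(\lambda^2+\lambda^4)\,d^{1/2}\min(1,(ad)^{-1/2})\min(1,(bd)^{-1/2}).
$$
We sum separately over the values of $d$ below, between and above $1/a$ and $1/b$, and find
$$
a^\sigma b^{1/2-\sigma}\sum_d\|P_aR_dP_b\|\le C(\lambda^2+\lambda^4)\Big(1+\Big|\log\frac ab\Big|\Big)\min\Big\{\Big(\frac ab\Big)^{\sigma},\Big(\frac ba\Big)^{1/2-\sigma}\Big\}.
$$
The right hand side is summable in $a/b$. Schur's test on $\ell^2$, applied to the form $\langle Rg,\phi\rangle$ with $g,\phi\in C_c^\infty$, proves (\ref{Rest}).

{\bf (c)} On $\R$, convolution with $E(0,t)1_{t>0}$ has the symbol $\frac12\re^{-i\pi/4}(i\tau)^{-1/2}$. It is an isomorphism from $\dot H^{\sigma-1/2}$ to $\dot H^\sigma$, and both it and its inverse are causal. Thus $A:H^{\sigma-1/2}\to H^\sigma$ is an isomorphism. By (\ref{Rest}) with $\lambda\ge M$, the operator $S=A+1_{(0,T)}R$ is bounded.

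Divide $(0,T)$ into finitely many intervals $J$ of length at most $h$. This splits $H^{\sigma-1/2}$ into a direct sum. By causality $V$ is block triangular, with diagonal blocks $1_JA^{-1}1_JR1_J$. The operator $1_JR1_J$ depends only on $l|_J$. Extending $l|_J$ by constants and using (\ref{Rest}), we see that each diagonal block has norm at most $C_\sigma(\Lambda(h)^2+\Lambda(h)^4)$.

Choose $\kappa_\sigma$ so that this is at most $1/2$ whenever $\Lambda(h)<\kappa_\sigma$. Then $V$ has spectral radius at most $1/2$, and (\ref{series}) follows from $S=A(I+V)$. Forward substitution through the blocks gives the stated bound. {\bf QED}

\medskip
We next pass from the curve to the surrounding region. Let $U(t)=\re^{it\partial_x^2}$, which is convolution with $E(\cdot,t)$, and put
$$
B\phi(t)=(U(t)\phi)(l(t)),\qquad \cP g(x,t)=\int_0^tE(x-l(s),t-s)g(s)\,ds .
$$
Thus $\cL\cP g=ig(t)\delta(x-l(t))$. The Fourier transform of $B^*g$ is
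$$
F(k)=\int_0^T\re^{ik^2s-ikl(s)}g(s)\,ds ,
$$
which is the integral studied in \cite{FP07}. To measure how a function $w$ approaches a boundary value $f$, we write, for $0<\varepsilon\le1$,
$$
[w;f]_\varepsilon=\Big(\frac1\varepsilon\int_0^T\!\!\int_{-\varepsilon}^{\varepsilon}|w(l(t)+y,t)-f(t)|^2\,dy\,dt\Big)^{1/2}.
$$

\begin{prop}\label{pot}
Let $\Lambda_0<\infty$. The operators $B:L^2(\R)\to H^{1/4}$ and $\cP:H^{-1/4}\to C([0,T];L^2(\R))$ are bounded, and
\begin{equation}\label{planch}
\|B^*g\|_{L^2}^2=2\,{\rm Re}\,\langle Sg,g\rangle,\qquad \cP g(\cdot,t)=U(t)B^*(1_{(0,t)}g).
\end{equation}
Moreover, for $1/4\le\sigma<1/2$,
\begin{equation}\label{rate}
[U(\cdot)\phi;B\phi]_\varepsilon\le C\varepsilon^{1/2}\|\phi\|_{L^2},\qquad
[\cP g;Sg]_\varepsilon\le C\varepsilon^{2\sigma}\log(2/\varepsilon)\,\|g\|_{H^{\sigma-1/2}} .
\end{equation}
\end{prop}

{\bf Proof:} {\bf (a)} Let $B_y\phi(t)=(U(t)\phi)(l(t)+y)$, and set $E(x,-t)=\overline{E(x,t)}$. For bounded $g$,
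\begin{equation}\label{TT}
\langle B_{y'}^*g,B_y^*g\rangle=\int_0^T\!\!\int_0^TE(l(t)-l(s)+y-y',t-s)\,g(s)\overline{g(t)}\,ds\,dt .
\end{equation}
To see this, insert the factor $\re^{-\delta k^2}$ in Plancherel's formula. The resulting kernels are bounded by $(4\pi|t-s|)^{-1/2}$, so we may let $\delta\to0$. The case $y=y'$ shows at the same time that $B_y^*g\in L^2$.

Taking $y=y'=0$ gives the first identity in (\ref{planch}). By Proposition \ref{invert} with $\sigma=1/4$, the operator $B^*:H^{-1/4}\to L^2$ is bounded, and hence so is $B$. The second identity is immediate for smooth $g$. The map $t\mapsto1_{(0,t)}g$ is continuous in $H^{-1/4}$, by density and uniform boundedness. This proves the assertion about $\cP$.

{\bf (b)} Let $|y|\le1$. For $|x|\le M|t|^{1/2}$ we have
\begin{align}
|E(x+y,t)-E(x,t)|&\le C|t|^{-1/2}\min(1,|y|\,|t|^{-1/2}),\label{d1}\\
|E(x+y,t)+E(x-y,t)-2E(x,t)|&\le C|t|^{-1/2}\min(1,y^2|t|^{-1}).\label{d2}
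\end{align}
For $|t|\le y^2$ these are trivial. For $|t|>y^2$ they follow from $|\partial_x^jE|\le C|t|^{-(j+1)/2}$ in the region $|x|\le(M+1)|t|^{1/2}$.

The right hand side of (\ref{d2}) has integral $C|y|$ over $\R$, and at most $C|J|^{1/2}$ over an interval $J$. So (\ref{TT}) and Schur's test give, for every interval $J\subset(0,T)$,
\begin{equation}\label{Bdiff}
\|1_J(B_y-B)\|_{L^2(\R)\to L^2(0,T)}\le C\min(|y|^{1/2},|J|^{1/4}).
\end{equation}
Integration in $y$ yields the first estimate in (\ref{rate}).

{\bf (c)} Let $S_yg(t)=\cP g(l(t)+y,t)$. By (\ref{d1}) and Schur's test,
\begin{equation}\label{S1}
\|(S_y-S)g\|_{L^2}\le C|y|\log(2/|y|)\,\|g\|_{L^2}.
\end{equation}
We need a similar estimate for $g\in H^{-1/4}$. For $j\ge1$, let $(I,J)$ run over the left and right halves of the dyadic subintervals of $(0,T)$ of length $2^{1-j}T$. Up to a null set, the squares $\{s\in I,\ t\in J\}$ partition the triangle $s<t$. Hence, for smooth $g$,
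\begin{equation}\label{CK}
(S_y-S)g=\sum_{j\ge1}\ \sum_{(I,J)}1_J(B_y-B)B^*(1_Ig).
\end{equation}
For disjoint intervals $I$ we have
\begin{equation}\label{sq}
\sum_I\|1_Ig\|^2_{\dot H^{-1/4}}\le C\|g\|^2_{\dot H^{-1/4}} .
\end{equation}
Indeed, the dual statement is $\|\sum1_I\phi_I\|^2_{\dot H^{1/4}}\le C\sum\|\phi_I\|^2_{\dot H^{1/4}}$. It follows from (\ref{gag}) and the uniform boundedness of $1_I$, because each pair $(t,s)$ meets at most two of the intervals.

For fixed $j$ the intervals $J$ are disjoint. By (a), (\ref{Bdiff}) and (\ref{sq}), the $j$th term of (\ref{CK}) has $L^2$ norm at most $C\min(|y|^{1/2},2^{-j/4})\|g\|_{H^{-1/4}}$. Summing over $j$,
\begin{equation}\label{S2}
\|(S_y-S)g\|_{L^2}\le C|y|^{1/2}\log(2/|y|)\,\|g\|_{H^{-1/4}} .
\end{equation}
Interpolating between (\ref{S1}) and (\ref{S2}) and integrating in $y$ gives the second estimate in (\ref{rate}) for smooth $g$. The general case follows by density. {\bf QED}

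\section{The Dirichlet to Neumann map on a rough curve}\label{DtN}

We first specify what is meant by a solution. Let $0<\mu<1/2$. A function $q$ on $\D$ is a {\em $\mu$-solution} of (\ref{ibvp}) if it has the following three properties.
\begin{itemize}
\item $(1+|x|)^{-m}q\in L^2(\D)$ for some $m$.
\item For all $\phi\in C_c^\infty(\{t<T,\ x>l(t)\})$,
$$\iint_\D q\,(-i\phi_t+\phi_{xx})\,dx\,dt=i\int_0^\infty q_0(x)\phi(x,0)\,dx .$$
\item As $\varepsilon\to0$,
$$\frac1\varepsilon\int_0^T\!\!\int_0^\varepsilon|q(l(t)+y,t)-f_0(t)|^2\,dy\,dt=O(\varepsilon^{2\mu}).$$
\end{itemize}
Every classical solution of polynomial growth, with $q_x$ bounded near the curve, is a $\mu$-solution for all $\mu$.

When $f_0\in W^{1,1}$, we call $f_1\in H^{-1/4}$ the {\em Neumann value} of $q$ if (\ref{jump}) holds for $u=(q-f_0)1_\D$ in the sense of distributions in $\R\times(0,T)$. The term $f_1\delta(x-l(t))$ acts on a test function $\phi$ by pairing $f_1$ with $\phi(l(t),t)\in C^{1/2}\subset H^{1/4}$. Test functions independent of $x$ near the curve show that $f_1$ is unique. For a classical solution it equals $q_x(l(t),t)$, by Green's theorem.

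We extend $q_0$ by zero. The first term of (\ref{Wdef}) is then $U(t)q_0$, and its value on the curve is understood as $Bq_0$.

\begin{prop}\label{main}
Let $0<\mu<1/2$ and suppose that $\Lambda_0<\min(\kappa_{1/4},\kappa_{1/2-\mu/4})$. In particular, $\Lambda_0=0$ suffices for every $\mu$. Let $q_0\in L^2(0,\infty)$ and $f_0\in H^{1/4}$.

{\rm (i)} The problem (\ref{ibvp}) has exactly one $\mu$-solution. It satisfies $q1_\D\in C([0,T];L^2(\R))$ and
$$\sup_t\|q(\cdot,t)\|_{L^2(l(t),\infty)}\le C_l\big(\|q_0\|_{L^2}+\|f_0\|_{H^{1/4}}\big).$$
If $f_0=0$, the norm $\|q(\cdot,t)\|_{L^2(l(t),\infty)}$ is constant.

{\rm (ii)} If $f_0\in W^{1,1}$, then $q$ has a Neumann value $f_1$, which is the unique solution of (\ref{first}) in $H^{-1/4}$. Moreover $q=f_0+W-i\cP f_1$ in $\D$, and
$$\|f_1\|_{H^{-1/4}}\le C_l\big(\|q_0\|_{L^2}+\|f_0\|_{W^{1,1}}\big).$$

{\rm (iii)} Let the curves $l_n$, with $l_n(0)=0$, converge uniformly to $l$ and satisfy $\Lambda_n(h)\le\Lambda(h)$ for all $h$. Let the corresponding data converge in $L^2\times W^{1,1}$. Then the Neumann values converge in $H^{-1/4}$.
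\end{prop}

Part (iii) applies to the mollifications of $l$, translated so as to vanish at $t=0$. Thus $f_1$ is the limit of the Neumann values for smooth curves.

\smallskip
{\bf Proof:} {\bf (a)} {\em Existence.} Define on the whole strip $\R\times[0,T]$
\begin{equation}\label{sol}
q=U(t)q_0+\cP g,\qquad g=S^{-1}(f_0-Bq_0)\in H^{-1/4}.
\end{equation}
By Proposition \ref{pot}, $q\in C([0,T];L^2(\R))$ with the required bound, and $q(\cdot,0)=q_0$. The identity $\cL q=ig\,\delta(x-l(t))$ extends from smooth $g$ by continuity. By (\ref{rate}), $[q;f_0]_\varepsilon=O(\varepsilon^{1/2}\log(2/\varepsilon))$. Hence the restriction of $q$ to $\D$ is a $\mu$-solution.

{\bf (b)} {\em Uniqueness.} Let $u$ be a $\mu$-solution with zero data, extended by zero to $\R\times(-\infty,T)$. Then $\cL u$ is supported on the curve $\Gamma=\{(l(t),t):0\le t\le T\}$.

Choose $\varphi\in C_c^\infty((M+1,M+2)\times(0,1))$ with integral $1$, and put
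$$
\varphi_\varepsilon(x,t)=\varepsilon^{-3}\varphi(x/\varepsilon,t/\varepsilon^2),\qquad u_\varepsilon=\varphi_\varepsilon*u,\qquad G=\cL u_\varepsilon .
$$
The function $u_\varepsilon$ is smooth for $t\le T$, its derivatives have polynomial growth, and it vanishes for $t\le0$. Since $l$ varies by at most $M\varepsilon$ in time $\varepsilon^2$, the function $u_\varepsilon$ vanishes on $\Gamma$. For the same reason $G=\varphi_\varepsilon*\cL u$ is supported in the strip
$$
\Sigma=\{0<x-l(t)<(2M+2)\varepsilon\}.
$$
At points of $\Sigma$, the convolution $G=(\cL\varphi_\varepsilon)*u$ involves nonzero values of $u$ only from $\Sigma$. Therefore
\begin{equation}\label{Gest}
\|G\|_{L^2}\le C\varepsilon^{-2}\|u\|_{L^2(\Sigma)}=O(\varepsilon^{\mu-3/2}).
\end{equation}
Taking the Fourier transform in $x$, in the sense of tempered distributions, we also obtain
\begin{equation}\label{duh}
iu_\varepsilon(\cdot,t)=\int_0^tU(t-s)G(\cdot,s)\,ds .
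\end{equation}

Fix $\phi\in C_c^\infty(\D)$ and let $\sigma=1/2-\mu/4$. Define
$$
v_0(\cdot,s)=\int_s^TU(t-s)\phi(\cdot,t)\,dt,\qquad \cP'g(x,s)=\int_s^TE(x-l(t),t-s)g(t)\,dt .
$$
The function $v_0$ has bounded derivatives, so $v_0(l(s),s)$ lies in $C^{1/2}\subset H^\sigma$. After the substitution $t\mapsto T-t$, the operator $\cP'$ is the potential of the curve $l(T-t)$, which has the same function $\Lambda$. By Propositions \ref{invert} and \ref{pot} there is $g\in H^{\sigma-1/2}$ such that $v=v_0+\cP'g$ satisfies $[v;0]_\varepsilon=O(\varepsilon^{2\sigma}\log(2/\varepsilon))$. Consequently
\begin{equation}\label{vest}
\|v\|_{L^2(\Sigma)}=O(\varepsilon^{3/2-\mu/2}\log(2/\varepsilon)).
\end{equation}
Since $E$ is even in $x$, Fubini's theorem and (\ref{duh}) give
$$
\iint Gv_0=i\iint u_\varepsilon\phi,\qquad \iint G\,\cP'g=i\int_0^Tg(t)\,u_\varepsilon(l(t),t)\,dt=0 .
$$
The second identity is first obtained for smooth $g$, and $\iint G\,\cP'g=0$ then extends by density. From (\ref{Gest}) and (\ref{vest}),
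$$
\iint u_\varepsilon\phi=-i\iint Gv=O(\varepsilon^{\mu/2}\log(2/\varepsilon)).
$$
Letting $\varepsilon\to0$ gives $\iint u\phi=0$. Hence $u=0$. By the reflection $x\mapsto-x$, uniqueness holds in the region $x<l(t)$ as well.

{\bf (c)} {\em Conservation of mass.} Let $f_0=0$. In the region $x<l(t)$ the function (\ref{sol}) is a $\mu$-solution with zero data, so it vanishes there. With $g_t=1_{(0,t)}g$, equation (\ref{planch}) and the causality of $S$ give
$$
\|q(\cdot,t)\|^2=\|q_0+B^*g_t\|^2=\|q_0\|^2+2\,{\rm Re}\,\langle Bq_0+Sg,g_t\rangle=\|q_0\|^2 .
$$

{\bf (d)} {\em The Volterra equation.} We have $\Theta(x,t)=\Theta(x/\sqrt t,1)$, and $\Theta(\cdot,1)$ is bounded and Lipschitz. Let $\theta_s(t)=\Theta(l(t)-l(s),t-s)$ for $s<t<T$, and $\theta_s(t)=0$ otherwise. For $s<t<t+h<T$,
$$
|\theta_s(t+h)-\theta_s(t)|\le C\min\big(1,\sqrt{h/(t-s)}\big).
$$
Hence $\|\Delta_h\theta_s\|_{L^2}^2\le Ch\log(2/h)$ for $0<h\le1$. By (\ref{gag}), the functions $\theta_s$ are bounded in $H^\sigma$ uniformly in $s$, for each $\sigma<1/2$. It follows that $N(t)=W(l(t),t)$ satisfies
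$$
\|N\|_{H^{1/4}}\le C\big(\|q_0\|_{L^2}+\|f_0\|_{W^{1,1}}\big).
$$
The bound $|\Theta(x+y,t)-\Theta(x,t)|\le C\min(1,|y|t^{-1/2})$, together with (\ref{rate}), gives $[W;N]_\varepsilon=O(\varepsilon^{1/2})$.

Equation (\ref{first}) reads $iSf_1=N$. By Proposition \ref{invert} it has a unique solution, which obeys the bound in (ii). Set $u=W-i\cP f_1$. Since $\Theta(x-a,t)=U(t)1_{x>a}$, the function $u$ satisfies (\ref{jump}) with initial value $(q_0-f_0(0))1_{x>0}$. Moreover $[u;0]_\varepsilon=O(\varepsilon^{1/2}\log(2/\varepsilon))$.

In the region $x<l(t)$, therefore, $u$ is a $\mu$-solution with zero data, and it vanishes by (b). In $\D$, the function $u+f_0$ is a $\mu$-solution of (\ref{ibvp}), and it equals $q$. Thus $u=(q-f_0)1_\D$, and $f_1$ is the Neumann value.

{\bf (e)} {\em Dependence on the curve.} The operators $S_n$, $S_n^{-1}$ and the maps $(q_0,f_0)\mapsto N_n$ are uniformly bounded. So we may assume that the data do not depend on $n$ and that $q_0\in C_c^\infty(0,\infty)$.

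Then $N_n\to N$ in $L^2$ by dominated convergence, and $N_n$ is bounded in $H^{3/8}$. Hence $N_n\to N$ in $H^{1/4}$. In the same way $S_ng\to Sg$ in $H^{1/4}$ for smooth $g$, and therefore for all $g\in H^{-1/4}$. The assertion follows from
$$
f_{1,n}-f_1=S_n^{-1}\big(-i(N_n-N)+(S-S_n)f_1\big).\qquad\mbox{\bf QED}
$$

\begin{prop}\label{dini}
Let $\omega(h)=\sup_{|t-s|\le h}|l(t)-l(s)|$ satisfy
$$\int_0^T\omega(h)h^{-3/2}\,dh<\infty .$$
Let $q_0\in W^{1,1}(0,\infty)$, $f_0\in W^{1,1}(0,T)$ and $q_0(0)=f_0(0)$. Then $\Lambda_0=0$, and the Neumann value is the unique solution of (\ref{second}) in $L^1(0,T)$.
\end{prop}

{\bf Proof:} Since $\omega$ is nondecreasing, $\omega(h)h^{-1/2}\le C\int_h^{2h}\omega(r)r^{-3/2}dr\to0$. Thus $\Lambda_0=0$.

{\bf (a)} Suppose first that $l$ and $f_0$ are smooth, and that $q_0$ is smooth, compactly supported and constant near $0$. The kernel of $S-A$ is then $\sqrt{t-s}$ times a smooth function, and so is $\Theta(l(t)-l(s),t-s)-1/2$. It follows that $V=4iA\,\partial_t(S-A)$ has a bounded kernel, and that $N\in C^1$ with $N(0)=0$. The series (\ref{series}) applied to $N$ therefore converges uniformly, and $f_1$ is continuous.

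Take $\varphi\in C_c^\infty(-1,0)$ with integral $1$, and let
$$E^\varepsilon(x,t)=\int E(x+\varepsilon y,t)\varphi(y)\,dy .$$
We know that $W-i\cP f_1=0$ for $x<l(t)$. Averaging the $x$ derivative of this identity gives
\begin{equation}\label{avg}
\int W_x(l(t)+\varepsilon y,t)\varphi(y)\,dy=i\int_0^tE^\varepsilon_x(l(t)-l(s),t-s)f_1(s)\,ds .
\end{equation}
The left hand side tends to $W_x(l(t),t)$. By (\ref{Wdef}) and the compatibility condition, this is half the second line of (\ref{second}).

On the right we add and subtract $E^\varepsilon_x(0,t-s)$. We have $E_x^\varepsilon(0,t)=\varepsilon^{-2}m(t/\varepsilon^2)$, where $m(t)=E^1_x(0,t)$ satisfies $|m(t)|\le C\min(t^{-1/2},t^{-3/2})$. Since $E_x=-i\Theta_t$, and $\Theta(y,t)$ goes from $0$ at $t=0$ to $1/2$ at $t=\infty$ when $y<0$, we find $\int_0^\infty m=-i/2$. This part of (\ref{avg}) therefore tends to $f_1(t)/2$.

For the remainder, note that $|E^\varepsilon_{xx}(x,t)|\le Ct^{-3/2}$ for $|x|\le M\sqrt t$, uniformly in $\varepsilon$. For $t\ge\varepsilon^2$ this follows from the same bound for $E_{xx}$. For $t<\varepsilon^2$ we put both derivatives on $\varphi$. Thus
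$$
|E_x^\varepsilon(x,t)-E_x^\varepsilon(0,t)|\le C|x|\,t^{-3/2},
$$
and the difference on the left tends to $E_x(x,t)=\frac{ix}{2t}E(x,t)$. By dominated convergence, (\ref{avg}) yields (\ref{second}).

{\bf (b)} In general, let $l_n$ be the translated mollifications of $l$, and approximate the data in $W^{1,1}$ by compatible data as in (a). The kernels of (\ref{second}) for $l$ and for all $l_n$ are bounded by $\omega(t-s)(t-s)^{-3/2}$. For large $\beta$ they therefore define operators of norm at most $1/2$ in the norm $\int_0^T\re^{-\beta t}|f(t)|\,dt$. In particular (\ref{second}) has a unique solution in $L^1$.

By dominated convergence these operators converge strongly, and the forcing terms converge in $L^1$. Hence $f_{1,n}$ converges in $L^1$ to the solution of (\ref{second}). By Proposition \ref{main}(iii) the limit is $f_1$. {\bf QED}

\section{The breakdown of the map at and below the exponent $1/2$}\label{sharp}

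Our first example has $\Lambda_0=c<\infty$.

\begin{prop}\label{nonuniq}
Let $0<\mu<1/2$ and $l(t)=-c\sqrt t$. For all sufficiently large $c$, the problem (\ref{ibvp}) with $q_0=0$ and $f_0=0$ has a $\mu$-solution which is smooth up to the curve for $t>0$, and for which $q_x(l(t),t)$ is integrable and nowhere zero.
\end{prop}

{\bf Proof:} {\bf (a)} Let $D_\nu$ be the parabolic cylinder function, which satisfies $D_\nu''+(\nu+\frac12-\frac{z^2}4)D_\nu=0$. Substitution shows that
$$
q(x,t)=t^{-(\nu+1)/2}\,\Psi_\nu(x/\sqrt t),\qquad \Psi_\nu(y)=\re^{iy^2/8}D_\nu(\re^{-i\pi/4}y/\sqrt2),
$$
solves $\cL q=0$ for $t>0$. We use the classical formulae \cite[(12.5.1), (12.2.19)]{DLMF}
\begin{align*}
D_\nu(z)&=\frac{\re^{-z^2/4}}{\Gamma(-\nu)}\int_0^\infty s^{-\nu-1}\re^{-zs-s^2/2}\,ds\qquad({\rm Re}\,\nu<0),\\
D_\nu(z)&=\re^{i\pi\nu}D_\nu(-z)+\frac{\sqrt{2\pi}}{\Gamma(-\nu)}\,\re^{i\pi(\nu+1)/2}D_{-\nu-1}(-iz).
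\end{align*}
Since $|\re^{-s^2/2}-1|\le s^2/2$, the first formula gives
\begin{equation}\label{asym}
D_\nu(z)=z^\nu\re^{-z^2/4}\big(1+O(|z|^{-2})\big),\qquad |\arg z|\le\pi/4,
\end{equation}
uniformly for $\nu$ near $-1/2$. The second formula, at $z=\re^{3i\pi/4}c/\sqrt2$, then gives
$$
\Psi_\nu(-c)=a(\nu)\,c^\nu\re^{ic^2/4}\big(1+O(c^{-2})\big)+b(\nu)\,c^{-\nu-1}\big(1+O(c^{-2})\big),
$$
where $a$ and $b$ are analytic and nonzero near $\nu=-1/2$.

Put $\nu=-1/2+\zeta/\log c$. As $c\to\infty$, uniformly for bounded $\zeta$,
$$
c^{1/2}\Psi_\nu(-c)=a(-\tfrac12)\re^{ic^2/4}\re^{\zeta}+b(-\tfrac12)\re^{-\zeta}+o(1).
$$
The main term has a zero $\zeta_c$ which remains bounded as $c\to\infty$, and it equals $-2b(-\frac12)\re^{-\zeta_c}\sinh(\zeta-\zeta_c)$. By Rouch\'e's theorem on $|\zeta-\zeta_c|=1$, for all large $c$ there is $\nu=-1/2+O(1/\log c)$ with $\Psi_\nu(-c)=0$. We take $c$ so large that $\beta=-{\rm Re}\,\nu$ lies in $(\mu,1)$.

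{\bf (b)} By (\ref{asym}), $|\Psi_\nu(-c+y)|\le C\min(y,y^{-\beta})$ for $y>0$. Hence, for all $y>0$,
$$
\int_0^T|q(l(t)+y,t)|^2dt\le C\int_0^\infty t^{\beta-1}\min\big(y^2/t,\,(t/y^2)^{\beta}\big)\,dt=Cy^{2\beta}.
$$
This gives both the growth condition and the boundary condition.

On compact subsets of $x>0$, equation (\ref{asym}) shows that $q$ is a constant multiple of $t^{-\nu-1/2}x^\nu\re^{ix^2/4t}(1+O(t))$. One integration by parts in $x$ gives $\int q(x,t)\phi(x,t)\,dx=O(t^{\beta+1/2})$ as $t\to0$, for each admissible test function $\phi$. So the initial value is zero.

Finally, $q_x(l(t),t)=\Psi_\nu'(-c)\,t^{-1-\nu/2}$. This is integrable because $\beta>0$. It is nonzero because $\Psi_\nu$ is a nontrivial solution of a second order linear ODE and vanishes at $-c$. {\bf QED}

\begin{rem}{\em
This solution is not square integrable at $x=+\infty$. Otherwise we would have $\beta>1/2$, and its mass would be proportional to $t^{\beta-1/2}$, contrary to conservation for $t>0$. The next example concerns solutions of finite mass.}
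\end{rem}

\begin{prop}\label{nonex}
Let $0<\alpha<1/2$ and $l(t)=b\,(T^\alpha-(T-t)^\alpha)$, so that $l\in C^\alpha[0,T]$. For all sufficiently large $b$ there is a smooth, rapidly decreasing $q_0$ with $q_0(0)=0$ such that the problem (\ref{ibvp}) with $f_0=0$ has no $\mu$-solution with $q1_\D\in C([0,T];L^2(\R))$, for any $\mu$.
\end{prop}

{\bf Proof:} {\bf (a)} Let $-a_1$ be the first zero of the Airy function. Let $Y(z)$ be the real multiple of ${\rm Ai}(z-a_1)$ normalised in $L^2(0,\infty)$, so that $Y''=(z-a_1)Y$ and $Y(0)=0$. For $t<T$ put $\rho=(2/l'')^{1/3}$, $y=x-l(t)$, and
$$
p=\rho^{-1/2}Y(y/\rho)\,\re^{i\vartheta},\qquad \vartheta=\frac{l'y}2+\frac{\rho'y^2}{4\rho}+\int_0^t\Big(\frac{l'^2}4-\frac{a_1}{\rho^2}\Big)ds .
$$
The amplitude $r=\rho^{-1/2}Y(y/\rho)$ and the phase satisfy
$$
r_t+2\vartheta_xr_x+\vartheta_{xx}r=0,\qquad r_{xx}=\Big(\frac{l''y}2-\frac{a_1}{\rho^2}\Big)r,\qquad
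\vartheta_t+\vartheta_x^2=\frac{l''y}2-\frac{a_1}{\rho^2}+\frac{\rho''y^2}{4\rho}.
$$
Hence $\cL p=-\frac{\rho''}{4\rho}y^2p$. Taking norms in $L^2(l(t),\infty)$, we have $\|p\|=1$ and
$$
\|\cL p\|=\tfrac14\rho|\rho''|\,\|z^2Y\|_{L^2(0,\infty)}=c_\alpha b^{-2/3}(T-t)^{-2(1+\alpha)/3}.
$$
This is integrable because $\alpha<1/2$. We choose $b$ so large that $\int_0^T\|\cL p\|\,dt\le1/2$.

{\bf (b)} Let $q_0=p(\cdot,0)$ on $x>0$, and let $q$ be a $\mu$-solution. On each interval $[0,T']$ with $T'<T$ the curve is smooth. By Proposition \ref{main}, $q$ is given there by (\ref{sol}), a function which has norm $1$ and vanishes to the left of the curve.

We test the equation $\cL q=ig\,\delta(x-l(t))$ against $\bar p$, cut off smoothly in the region $y<-1$. Since $p$ vanishes on the curve, $g$ makes no contribution, and
$$
|\langle q(\cdot,t),p(\cdot,t)\rangle-1|\le\int_0^t\|\cL p\|\,ds\le\tfrac12,\qquad t<T .
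$$
As $t\to T$ we have $\rho\to0$, so $p(\cdot,t)1_{x>l(t)}$ tends weakly to zero in $L^2(\R)$. If $q(\cdot,t)1_{x>l(t)}$ had a limit in $L^2(\R)$, the scalar product would tend to zero. This is a contradiction. {\bf QED}

\section{Conclusions}

The Dirichlet to Neumann map for (\ref{ibvp}) is governed by the scale invariant quantity $\Lambda_0$. Convexity and differentiability of the curve play no role. The map exists when $\Lambda_0$ is small, it can fail to be single valued when $\Lambda_0$ is large, and below the exponent $1/2$ the boundary can compress a fixed part of the mass to a point in finite time.

For the heat equation the role of the exponent $1/2$ is classical; see \cite{Can} for curves of exponent greater than $1/2$. Layer potentials at the critical exponent were developed by Lewis and Murray \cite{LM} and by Hofmann and Lewis \cite{HL}, who assume in addition that a half derivative of the boundary lies in BMO. Proposition \ref{invert} avoids such a condition by working strictly inside the range $0<\sigma<1/2$. The kernel $E$ has none of the decay of the heat kernel, and its place is taken by the identity (\ref{planch}) and by the decomposition (\ref{CK}), which is modelled on the argument of Christ and Kiselev \cite{CKi}.

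On a fixed half line, the use of a source supported on the boundary, inverted by a fractional derivative, goes back to Colliander and Kenig \cite{CKe}. It was applied to the Schr\"odinger equation, with boundary data in $H^{1/4}$, by Holmer \cite{Hol}. Beceanu and Soffer \cite{BS} studied nondifferentiable motions of a potential in $\R^3$. The passage to an accelerating and dilating frame in Proposition \ref{nonex} is a standard device; see for example \cite{BK}. Galaktionov and Kamotski \cite[Appendix B]{GK} discuss by rescaling the related question of characteristic boundary points for the Schr\"odinger equation.

Two questions remain open here. We do not know whether well-posedness persists for large finite $\Lambda_0$ if only solutions of finite mass are admitted. Nor do we treat the interval of \cite{FPX}, where waves of high frequency return to the boundary many times within any time interval.

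\begin{thebibliography}{99}
\bibitem{BS} M. Beceanu and A. Soffer, The Schr\"odinger equation with a potential in rough motion, arXiv:1103.0521.
\bibitem{BK} M.V. Berry and G. Klein, Newtonian trajectories and quantum waves in expanding force fields, J. Phys. A 17 (1984).
\bibitem{Can} J.R. Cannon, {\em The One-Dimensional Heat Equation}, Addison-Wesley, 1984.
\bibitem{CKi} M. Christ and A. Kiselev, Maximal functions associated to filtrations, J. Funct. Anal. 179 (2001).
\bibitem{CKe} J.E. Colliander and C.E. Kenig, The generalized Korteweg--de Vries equation on the half line, Comm. Partial Differential Equations 27 (2002).
\bibitem{DJ} A. Duca and R. Joly, Schr\"odinger equation in moving domains, arXiv:2006.02082.
\bibitem{FP07} A.S. Fokas and B. Pelloni, The generalised Dirichlet to Neumann map for moving initial-boundary value problems, J. Math. Phys. 48 (2007); arXiv:math-ph/0611009.
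\bibitem{FP12} A.S. Fokas and B. Pelloni, Generalized Dirichlet-to-Neumann map in time-dependent domains, Stud. Appl. Math. 129 (2012).
\bibitem{FPX} A.S. Fokas, B. Pelloni and B. Xia, Evolution equations on time-dependent intervals, arXiv:1908.03729.
\bibitem{GK} V.A. Galaktionov and I.V. Kamotski, Refined scattering and Hermitian spectral theory for linear higher-order Schr\"odinger equations, arXiv:1107.3067.
\bibitem{HL} S. Hofmann and J.L. Lewis, $L^2$ solvability and representation by caloric layer potentials in time-varying domains, Ann. of Math. 144 (1996).
\bibitem{Hol} J. Holmer, The initial-boundary-value problem for the 1D nonlinear Schr\"odinger equation on the half-line, Differential Integral Equations 18 (2005).
\bibitem{LM} J.L. Lewis and M.A.M. Murray, The method of layer potentials for the heat equation in time-varying domains, Mem. Amer. Math. Soc. 114 (1995).
\bibitem{DLMF} {\em NIST Digital Library of Mathematical Functions}, Chapter 12, where $D_\nu(z)=U(-\nu-\frac12,z)$.
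\bibitem{Str} R.S. Strichartz, Multipliers on fractional Sobolev spaces, J. Math. Mech. 16 (1967).
\end{thebibliography}

\end{document}
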